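\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
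\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Xo}{\mathring X}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Irreducible components of islices]{Irreducible components of affine Grassmannian islices and Kostant cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex simple group of type ADE with a quasi-split involution. The affine Grassmannian islices of Lu, Wang and Weekes are the fixed loci of the associated Poisson involution on the generalized affine Grassmannian slices of $G$. We classify their symplectic leaves and their irreducible components in terms of subdiagrams of the Dynkin diagram and of signs on their Kostant cascades. This proves the dimension formula expected by these authors for all islices, and solves their problem of finding an irreducibility criterion.
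\end{abstract}

\maketitle

\section*{Introduction.}

Let $G$ be a complex simple adjoint group of type ADE, let $I$ be its Dynkin diagram and let $\tau$ be an automorphism of $I$ with $\tau^2=1$. Composing $\tau$ with the Chevalley involution gives an involution $\omega$ of $G$, hence an anti-involution of the loop group
$$
\sigma(g)(z)=\omega\big(g(-z)\big)^{-1}.
$$

Given coweights $\mu\leq\lambda$ with $\lambda$ dominant, the generalized affine Grassmannian slice $\ol\cW^\lambda_\mu$ is an irreducible affine Poisson variety, isomorphic to the Coulomb branch of a quiver gauge theory \cite{BFN}. Suppose that $\lambda$ and $\mu$ are fixed by $\tau$ and that $\mu$ is twice a coweight. Then $\sigma$ is a Poisson involution of the slice, and its fixed locus
$$
X^\lambda_\mu=(\ol\cW^\lambda_\mu)^\sigma
$$
is called an \textit{islice}. These varieties were introduced by Lu, Wang and Weekes \cite{LWW} as the geometric counterpart of the truncated shifted twisted Yangians. Already in type $A$ they include the closures of the nilpotent conjugacy classes of the orthogonal groups, and a family of Slodowy slices in the nilpotent orbit closures of types $B$, $C$ and $D$.

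An islice can be reducible. This is a basic difficulty of the theory: the conjectures of \cite{LWW} on quantizations and on orthosymplectic Coulomb branches have to be formulated for a single component of maximal dimension. In the introduction of that paper the authors state a formula which they expect to give the dimension of an islice in general, and they point out that no general irreducibility criterion is known. Our aim is to settle both problems, by finding all the irreducible components of all islices.

The answer requires some notation. Let $\alpha_i$ ($i\in I$) be the simple coroots, which we identify with the simple roots, and set $\lambda_i=\langle\lambda,\alpha_i\rangle$. Let $Q^+$ be the monoid generated by the $\alpha_i$, and let $I^\tau$ be the set of vertices fixed by $\tau$. For $\eta=\sum_i[\eta]_i\,\alpha_i\in Q^+$, put
$$
\odd(\eta)=\{i\in I^\tau \mid [\eta]_i\text{ is odd}\},\qquad
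d(\eta)=\sum_{i\in I}[\eta]_i-|\odd(\eta)|.
$$
The dimension expected in \cite{LWW} is $d(\lambda-\mu)$.

For $M\subset I$, let $w_M$ be the longest element of the corresponding Weyl group, let $S_M$ be its Kostant cascade of strongly orthogonal roots, and let $h_M=\sum_{\beta\in S_M}\beta$. We say that $M$ is \textit{compact} if $w_M(\alpha_i)=-\alpha_{\tau i}$ for all $i\in M$ (see Table \ref{tab:compact}). A compact subset $C$ without isolated vertices is called \textit{admissible} if
\begin{itemize}
\item[i)] $\lambda_i=0$ for all $i\in C$, and $h_C\leq\lambda-\mu$;
\item[ii)] no vertex of $\odd(\lambda-\mu-h_C)$ lies in $C$ or is adjacent to $C$.
\end{itemize}
The empty set is always admissible. Finally, let $N$ be the set of the isolated vertices $i$ of the subdiagram $\odd(\lambda-\mu)$ such that $\lambda_i=0$.

\begin{maintheorem}[see Theorem \ref{thm:components} and Corollary \ref{cor:irreducible}]\label{main1}
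The irreducible components of $X^\lambda_\mu$ fall into nonempty families indexed by the admissible subsets $C\subset I$. The family of $C$ has $2^q$ members, for an explicit integer $q$, and each of them has dimension $d(\lambda-\mu)-d(h_C)$. In particular:
\begin{itemize}
\item[i)] $X^\lambda_\mu$ has dimension $d(\lambda-\mu)$;
\item[ii)] it is equidimensional if and only if no nonempty subset is admissible;
\item[iii)] it is irreducible if and only if it is equidimensional and, for every nonempty $N'\subset N$, some $j\in I^\tau$ with $[\lambda-\mu]_j\geq2$ has an odd number of neighbours in $N'$.
\end{itemize}
\end{maintheorem}

Here $\mu$ need not be dominant, and no parity condition is imposed on $\lambda-\mu$.

The slice is the disjoint union of its symplectic leaves $\cW^\nu_\mu$, where $\nu$ is dominant and $\mu\leq\nu\leq\lambda$ (see \cite{MW}). The symplectic leaves of the islice are the connected components of the smooth varieties $(\cW^\nu_\mu)^\sigma$ (see \cite{LWW}). These varieties can be empty, and they can have many components. We will obtain Theorem \ref{main1} from their description. For $J\subset I$ let $r_M(J)$ be the rank modulo 2 of the matrix $(\langle\alpha_j,\beta\rangle)_{j\in J,\,\beta\in S_M}$, and set
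\begin{equation}\label{eq:q}
q(M,\eta)=|S_M|-r_M(M)-r_M\big(\{j\in I^\tau\mid[\eta]_j\geq2\}\big).
\end{equation}

\begin{maintheorem}[see Theorem \ref{thm:leaves}]\label{main2}
The connected components of $(\cW^\nu_\mu)^\sigma$ fall into families indexed by the compact subsets $M\subset\{i\in I\mid\nu_i=0\}$ such that
$$
\gamma=\nu-h_M-\mu\in(1+\tau)Q^+.
$$
The family of $M$ has $2^{q(M,\gamma)}$ members, each of dimension $\sum_i[\gamma]_i$.
\end{maintheorem}

The proof also shows that the principal minors form a completely integrable system on every leaf (Corollary \ref{cor:integrable}). The integrability of these systems is conjectured in \cite{LWW}.

Both theorems rest on a normal form at $z=0$. A point of the islice has a Gauss decomposition $u\,t\,\sigma(u)$, and we show that at a general point of a leaf the polar part of $u$ at the origin is
$$
\exp\Big(z^{-1}\sum_{\beta\in S_M}c_\beta e_\beta\Big)
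$$
for some compact $M$. The factor $t$ determines the coefficients $c_\beta$ up to sign, and the leaves are counted by the monodromy of these signs. The same normal form tells us which leaves lie in the closure of larger ones.

Let us recall what was known. In \cite{LWW} the fixed points are computed in a coordinate chart of the slice: they exist under a parity condition on $\lambda-\mu$, and then they form a variety of dimension $d(\lambda-\mu)$. This leaves open the components which miss the chart. For $\tau=1$ in type $A$ and dominant $\mu$, the identification with Slodowy slices made there relates the problem to the work of Kraft and Procesi \cite{KP}, which provides reducible examples.

The involution $g(z)\mapsto g(-z)^{-1}$ appears in the work of Achar and Henderson \cite{AH}. Its fixed locus was studied by Henderson \cite{H}, who described it for $\mathrm{SL}_n$ by quiver varieties of type $D$. For an arbitrary involution, Chen and Yi parametrized the orbits of the arc group on the $\sigma$-fixed loops by orbits of Levi subgroups \cite{CY1}, and constructed conical symplectic slices to them \cite{CY2}. Our reduction to a Levi subgroup in Section 2 is parallel to theirs, and the contracting action in Section 4 is the one used in \cite{CY2}. Note that a single orbit can meet an islice in several leaves.

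Two further ingredients are borrowed. The factorization of $\exp(z^{-1}\sum e_\beta)$ through an involution of the affine Weyl group is the one used by Gandini, M\"oseneder Frajria and Papi \cite{GMP} to study Borel orbits of nilpotent elements. The reconstruction of a loop from its polar parts is a version of the factorization of zastava spaces \cite{FM}, \cite{BFN}.

Section 1 contains our conventions and the results that we quote. The normal form is established in Section 2. Theorem \ref{main2} is proved in Section 3, and Theorem \ref{main1} in Section 4.

\section{Notation and preliminaries.}

All varieties are complex and carry their reduced structure. Since we will need to pass to Levi subgroups, we work in slightly greater generality than in the introduction.

From now on $G$ is a connected reductive group whose derived group $G'$ is simply connected and simply laced. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and set $T'=T\cap G'$. Fix an involutive antiautomorphism $g\mapsto g^\top$ of $G$ which preserves $T$ and exchanges $U$ and $U^-$, and set $\omega(g)=(g^\top)^{-1}$. The restriction of $\top$ to $T$ is an involution $\tau$ which permutes the simple roots, and $\fg_\alpha^\top=\fg_{-\tau\alpha}$ for every root $\alpha$. We assume that there are characters $\varpi_i$ of $T$ with $\langle\alpha_j,\varpi_i\rangle=\delta_{ij}$ and $\tau\varpi_i=\varpi_{\tau i}$. The value of a cocharacter $\eta$ at $x$ is written $x^\eta$, and the value of a character $\chi$ at $t$ is written $\chi(t)$. For $\eta\in Q^+$ we put $\height(\eta)=\sum_i[\eta]_i$.

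For $J\subset I$, let $G_J\supset T$ be the standard Levi subgroup, $G'_J$ its derived group and $Q_J$ its root lattice, and let $\alpha_J=\sum_{j\in J}\alpha_j$. If $\tau J=J$, then $G_J$ satisfies the assumptions made on $G$. For a coweight $\nu$, set $I_\nu=\{i\in I\mid\nu_i=0\}$. Lie algebras are denoted by gothic letters.

For a loop $g$ we set $\sigma(g)(z)=g(-z)^\top$, and we write
$$
k*g=k\,g\,\sigma(k).
$$
This action preserves the set of $\sigma$-fixed loops. We denote by $\cO_x$ the ring of germs of holomorphic functions at $x\in\C$ and by $\cK_x$ its field of fractions; the index is omitted when $x=0$. For a dominant coweight $\nu$, let $\cG_\nu=G(\cO)z^\nu G(\cO)$. If $\cG_\nu$ contains a $\sigma$-fixed point, then $\tau\nu=\nu$.

Let $V_i$ be the simple module of lowest weight $-\varpi_i$, and let $\Delta_i\in\C[G]$ be the diagonal matrix coefficient of its lowest weight vector. Thus $\Delta_i(utu^-)=\varpi_i(t)^{-1}$, and the divisor of $\Delta_i$ is the reduced Schubert divisor $\ol{Bs_iB^-}$. If $R$ and $R^-$ are the unipotent radicals of $BG_J$ and $B^-G_J$, the open set $R\,G_JR^-\simeq R\times G_J\times R^-$ is defined by $\Delta_i\neq0$ for all $i\notin J$. We put
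$$
\Delta^\nu_i(g)=z^{\langle\nu,\varpi_i\rangle}\Delta_i(g).
$$
This belongs to $\cO$ whenever $g\in\cG_{\nu'}$ with $\nu'\leq\nu$.

\begin{lemma}\label{lem:levi}
Let $g\in\cG_\nu$, let $L=G_{I_\nu}$ and let $R$, $R^-$ be the corresponding unipotent radicals. The following are equivalent:
\begin{itemize}
\item[i)] $\Delta^\nu_i(g)(0)\neq0$ for all $i\notin I_\nu$;
\item[ii)] $g\in R(\cO)\,z^\nu l\,R^-(\cO)$ for some $l\in L(\cO)$.
\end{itemize}
They hold for $k*g$ when $k$ lies in a dense open subset of $G'$.
\end{lemma}

\begin{proof}
Clearly ii) implies i). Write $g=k_1z^\nu k_2$ with $k_1,k_2\in G(\cO)$. If $i\notin I_\nu$, the operator $z^{\langle\nu,\varpi_i\rangle}z^\nu$ on $V_i$ specializes at $z=0$ to the projection on the lowest weight line. Hence $\Delta^\nu_i(g)(0)=\Delta_i(k_1(0))\,\Delta_i(k_2(0))$, which gives the last assertion.

If i) holds, it follows that $k_1,k_2\in R(\cO)L(\cO)R^-(\cO)$. So we may assume that $g=r^-z^\nu r$ with $r\in R(\cO)$ and $r^-\in R^-(\cO)$. As $z^\nu rz^{-\nu}\equiv1$ modulo $z$, we get $gz^{-\nu}\in R(\cO)L(\cO)R^-(\cO)$. Since $z^{-\nu}R^-(\cO)z^\nu\subset R^-(\cO)$, this proves ii).
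\end{proof}

When these conditions hold, $l$ is unique and we call it the \textit{Levi part} of $g$.

Fix a $\sigma$-fixed loop $t_\mu=t_0z^\mu$, with $t_0\in T$. Then $\tau\mu=\mu$, and $\mu_i$ is even for all $i\in I^\tau$. Denote by the subscript 1 the loops with value 1 at infinity, and for a dominant $\nu\geq\mu$ set
$$
\cW_\mu=U_1[[z^{-1}]]\;T'_1[[z^{-1}]]\;t_\mu\;U^-_1[[z^{-1}]],\qquad
\cW^\nu_\mu=\cW_\mu\cap G[z]z^\nu G[z].
$$
Thus $\cW^\nu_\mu$ consists of the elements of $\cW_\mu\cap G[z,z^{-1}]$ whose germ at 0 is in $\cG_\nu$. Up to translation by $t_0$, these are the usual slices. For dominant $\lambda\geq\mu$, the union $\ol\cW^\lambda_\mu$ of the $\cW^\nu_\mu$ with $\nu\leq\lambda$ is an affine variety, in which each $\ol\cW^\nu_\mu$ is closed \cite{BFN}. By a theorem of Muthiah and Weekes \cite{MW} (see also \cite{Z}), every $\cW^\nu_\mu$ is smooth.

Fix a dominant coweight $\lambda\geq\mu$ with $\tau\lambda=\lambda$, and set
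$$
X^\lambda_\mu=(\ol\cW^\lambda_\mu)^\sigma,\qquad\Xo^\nu_\mu=(\cW^\nu_\mu)^\sigma.
$$
The variety $\Xo^\nu_\mu$ is smooth, being the fixed locus of an involution of a smooth variety. Its connected components are therefore irreducible, and we call them \textit{leaves}.

\begin{remark}
To recover the islices of an adjoint group $G_{\mathrm{ad}}$, take $G=G_{\mathrm{sc}}\rtimes T_{\mathrm{ad}}$ and $t_0=1$. Regard $\mu$ as a cocharacter of the second factor and $\lambda-\mu$ as one of the first. The projection $G\to G_{\mathrm{ad}}$ then identifies the slices, their strata and their involutions.
\end{remark}

By the uniqueness of the Gauss decomposition, every $g\in\Xo^\nu_\mu$ can be written as
\begin{equation}\label{eq:gauss}
g=u*t,\qquad t=t_0\,z^\nu\prod_{i\in I}A_i^{-\alpha_i}.
\end{equation}
Here $A_i=\varpi_i(t_0)\Delta^\nu_i(g)$ is a monic polynomial of degree $[\nu-\mu]_i$, and the equality $\sigma(t)=t$ means that $A_{\tau i}(z)=\pm A_i(-z)$ for all $i$. The factor $u$ is a rational map to $U$ with $u(\infty)=1$. Its poles lie in the set $Z(g)$ of the zeros of $z\prod_iA_i$.

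We now turn to cascades. Recall that $S_M$ consists of the highest roots of the connected components of $M$, together with the cascade of the set of vertices of $M$ orthogonal to all these roots. In particular $h_M$ has support $M$, and it is the sum of the contributions of the connected components of $M$.

\begin{theorem}[\cite{K}]\label{thm:kostant}
The roots in $S_M$ are pairwise strongly orthogonal, and $w_M=\prod_{\beta\in S_M}s_\beta$. If $f_\beta\in\fg_{-\beta}$ are nonzero, then the orbit of $\sum_{\beta\in S_M}f_\beta$ under $B\cap G'_M$ is open in $\fg_M/(\fb\cap\fg_M)$.
\end{theorem}

A subset of $I$ is compact if and only if all its connected components are. A connected compact subset is either a vertex of $I^\tau$ or one of the $\tau$-stable diagrams in Table \ref{tab:compact}. If $M$ is compact, then $\tau\beta=-w_M\beta=\beta$ for all $\beta\in S_M$.

\begin{table}[ht]
\caption{Connected compact subsets with at least two vertices, in the numbering of Bourbaki ($k\geq2$)}\label{tab:compact}
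\begin{tabular}{|c|c|c|}
\hline
$M$ & $\tau|_M$ & coefficients of $h_M$\\ \hline\hline
$A_k$ & nontrivial & $[h_M]_i=\min(i,\,k+1-i)$\\ \hline
$D_{2k}$ & trivial & $(2,2,\ldots,2k-2,2k-2,k,k)$\\ \hline
$D_{2k+1}$ & nontrivial & $(2,2,\ldots,2k-2,2k-2,2k,k,k)$\\ \hline
$E_6$ & nontrivial & $(2,2,4,6,4,2)$\\ \hline
$E_7$ & trivial & $(2,5,6,8,7,4,3)$\\ \hline
$E_8$ & trivial & $(4,8,10,14,12,8,6,2)$\\ \hline
\end{tabular}
\end{table}

Compact subsets will arise as the black vertices of Satake diagrams, through the following fact on minimal split parabolic subgroups.

\begin{theorem}[\cite{V}]\label{thm:vust}
Let $\theta$ be an automorphism of a connected reductive group with $\theta^2=1$. There is a parabolic subgroup $P$ such that $\theta(P)$ is opposite to $P$ and $\theta$ is trivial on the derived group of $P\cap\theta(P)$.
\end{theorem}

\section{Loops associated to compact subsets}

Let $M$ be compact. Since $\tau$ fixes every $\beta\in S_M$, we can choose $e_\beta\in\fg_\beta$ so that $e_\beta$ and $f_\beta=e_\beta^\top$ form an $\mathfrak{sl}_2$-triple with the coroot $\beta$. For $c\in(\C^*)^{S_M}$, set
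$$
e_c=\sum_{\beta\in S_M}c_\beta e_\beta,\qquad f_c=\sum_{\beta\in S_M}c_\beta^{-1}f_\beta,\qquad u_c=\exp(z^{-1}e_c).
$$
Then $\{e_c,h_M,f_c\}$ is an $\mathfrak{sl}_2$-triple, and $n_c=\exp(-f_c)\exp(e_c)\exp(-f_c)$ represents $w_M$. A computation in $\mathrm{SL}_2$ gives
\begin{equation}\label{eq:sl2}
u_c=\exp(zf_c)\;n_c\,z^{h_M}\,\exp(zf_c).
\end{equation}
The middle factor represents the affine involution attached to $S_M$ in \cite[Section 2]{GMP}.

For $m\in G$ we write $\theta_m=\Ad(m)\circ\omega$. If $m\in G_J$ for some $\tau$-stable $J$ and $m^\top m^{-1}$ is central in $G_J$, then $\theta_m^2=1$ on $G_J$. For $k\in G$ we have $\theta_{k*m}=\Ad(k)\,\theta_m\Ad(k)^{-1}$.

In the next two lemmas $t=z^{\nu-h_M}a$ is a $\sigma$-fixed element of $T(\cK)$, where $a\in T(\cO)$ and $\nu$ is a coweight with $M\subset I_\nu$. In particular $\tau\nu=\nu$.

\begin{lemma}\label{lem:formula}
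Suppose that
\begin{equation}\label{eq:squares}
c_\beta^2=\beta(a(0))\qquad\text{for all }\beta\in S_M.
\end{equation}
Then $u_c*t=z^\nu l$ with $l\in G_M(\cO)$. Modulo $z^2$ we have $l\equiv\exp(z\xi)\,m$, where $m=n_ca(0)$ and $\xi\in f_c+(\fb\cap\fg_M)$. Moreover $m^\top=(-1)^\nu m$.
\end{lemma}

\begin{proof}
We have $\beta(t)=z^{-2}\beta(a)$ and $\sigma(u_c)=\exp(-z^{-1}\sum c_\beta f_\beta)$. Thus \eqref{eq:sl2} yields
$$
u_c*t=z^\nu\,\exp(zf_c)\;n_c\,a\;\exp\Big(z^{-1}\sum_{\beta\in S_M}\frac{\beta(a)-c_\beta^2}{c_\beta}\,f_\beta\Big).
$$
Since $\sigma(t)=t$ and $\tau\beta=\beta$, the function $\beta(a)$ is even. By \eqref{eq:squares} the last factor is therefore holomorphic, with value 1 at the origin. As $n_c$ conjugates $f_\beta$ into $\fg_\beta$, the description of $l$ follows. The last equality is the leading term of $\sigma(z^\nu l)=z^\nu l$.
\end{proof}

Let $\Xi(M,t)$ be the set of those $c\in(\C^*)^{S_M}$ for which $\theta_{n_ca(0)}$ is the identity on $\fg'_M$. Consider the group
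$$
\Gamma_M=\Big\{\varepsilon\in\{\pm1\}^{S_M}\;\Big|\;\prod_{\beta\in S_M}\varepsilon_\beta^{\langle\alpha_i,\beta\rangle}=1\text{ for all }i\in M\Big\},
$$
which has order $2^{|S_M|-r_M(M)}$.

\begin{lemma}\label{lem:signs}
Every $c\in\Xi(M,t)$ satisfies \eqref{eq:squares}. The set $\Xi(M,t)$ is nonempty, and $\Gamma_M$ acts simply transitively on it by multiplication.
\end{lemma}

\begin{proof}
We have $\omega(e_\beta)=-f_\beta$ and $\Ad(n_c)f_\beta=-c_\beta^2e_\beta$. Hence $\theta_{n_ca(0)}$ multiplies $e_\beta$ by $c_\beta^2/\beta(a(0))$, which proves the first assertion.

Let now $c$ be any solution of \eqref{eq:squares}. By Lemma \ref{lem:formula}, the automorphism $\theta_{n_ca(0)}$ of $\fg'_M$ has square 1. It acts on the roots of $\fg'_M$ as $-w_M\tau$, namely trivially. Thus it acts on the root spaces through a character $\chi_c\colon Q_M\to\{\pm1\}$, which is trivial on $S_M$. Changing the sign of $c_\beta$ multiplies $n_c$ by $(-1)^\beta$, hence
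$$
\chi_{\varepsilon c}(\eta)=\chi_c(\eta)\prod_{\beta\in S_M}\varepsilon_\beta^{\langle\eta,\beta\rangle}.
$$
It only remains to find $\varepsilon$ with $\chi_{\varepsilon c}=1$. By duality over $\Z/2\Z$, this is possible if $\chi_c(\eta)=1$ for every $\eta\in Q_M$ such that all the $\langle\eta,\beta\rangle$ are even.

For such an $\eta$, the element $\eta'=\eta-\frac12\sum_\beta\langle\eta,\beta\rangle\beta$ is in $Q_M$ and is fixed by $w_M$, so that $\tau\eta'=-\eta'$. As $\tau$ permutes a basis of $Q_M$, there is $\zeta\in Q_M$ with
$$
\eta'=\zeta-\tau\zeta=\zeta+w_M\zeta\in2\zeta+\Z S_M.
$$
Therefore $\eta\in2Q_M+\Z S_M$, and $\chi_c(\eta)=1$.
\end{proof}

\begin{definition}
Let $\nu$ be dominant and let $M\subset I_\nu$ be compact. An element of $G(\cK)$ is \textit{standard of type} $(\nu,M)$ if it lies in $U(\cO)*(u_c*t)$, for some $\sigma$-fixed $t\in z^{\nu-h_M}T(\cO)$ and some $c\in\Xi(M,t)$.
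\end{definition}

\begin{remark}\label{rem:standard}
A standard element of type $(\nu,M)$ is $\sigma$-fixed and lies in $\cG_\nu$. It determines $\nu$, and its Gauss decomposition determines $t$ and the coset $U(\cO)u_c$. Hence it also determines $M$ and $c$.

The standard elements of a given type are stable under $B(\cO)$. Indeed, if $b\in T(\cO)$, then $bu_cb^{-1}\in U(\cO)u_{c'}$ with $c'_\beta=\beta(b(0))c_\beta$. Replacing $(c,t)$ with $(c',b*t)$ replaces $m=n_ca(0)$ with $b(0)*m$, so that $c'\in\Xi(M,b*t)$.
\end{remark}

Our next aim is to see that standard elements are the general ones. Let $\nu$ be dominant with $\tau\nu=\nu$, and set $L=G_{I_\nu}$ and $B_L=B\cap L$. If a $\sigma$-fixed element of $\cG_\nu$ has a Levi part $l$, then it lies in $R(\cO)*(z^\nu l)$, and $l$ satisfies
\begin{equation}\label{eq:Y}
\sigma(l)=(-1)^\nu\,l.
\end{equation}
Let $Y_0\subset L$ and $Y_1\subset L(\cO/z^2)$ be the varieties defined by \eqref{eq:Y}. They are fixed loci of involutions, hence smooth. Let $Y_1^\circ$ be the union of the open orbits of $B_L(\cO/z^2)$ on $Y_1$.

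\begin{proposition}\label{prop:standard}
Let $g\in\cG_\nu$ be $\sigma$-fixed.
\begin{itemize}
\item[i)] The element $g$ is standard if and only if it has a Levi part whose class modulo $z^2$ lies in $Y_1^\circ$. Its type then depends only on the connected component of $Y_1$ containing this class.
\item[ii)] There are holomorphic maps $k_n\colon\C\to G'$, converging to $1$ uniformly on compact sets, such that every $k_n*g$ is standard.
\end{itemize}
\end{proposition}

\begin{proof}
The elements of $Y_1$ are the products $\exp(z\xi)m$ with $m\in Y_0$ and $\xi\in\fl^{\theta_m}$. For $\zeta\in\fl$, the element $\exp(z\zeta)$ acts by adding $(1+\theta_m)\zeta$ to $\xi$. The tangent space of $Y_0$ at $m$ is $(1-\theta_m)\fl$, which is also that of $L*m$. Therefore the connected components of $Y_0$ are the orbits of $L$. Their inverse images are the connected components of $Y_1$, and these are the orbits of $L(\cO/z^2)$.

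\textit{Step 1. The Levi part of a standard element has its class in $Y_1^\circ$.} We may assume that the element is $u_c*t$. Let $m$ and $\xi$ be as in Lemma \ref{lem:formula}, set $\theta=\theta_m$, and let $\fn$ be the nilradical of the standard parabolic subalgebra of $\fl$ with Levi factor $\fg_M$. Since $\theta$ acts on the roots as $-w_M\tau$, we have $\fl=\fn\oplus\fg_M\oplus\theta(\fn)$. As $\theta$ is trivial on $\fg'_M$, it follows that
$$
\fl^\theta=(1+\theta)\fn\oplus(\fg'_M+\ft^\theta).
$$
Thus $\fb_L+\fl^\theta=\fl$, so that $B_L*m$ is open in $Y_0$. We also get
$$
\fl^\theta/(1+\theta)\fb_L\simeq\fg_M/(\fb\cap\fg_M).
$$
The group $B\cap G'_M$ fixes $m$, and by Theorem \ref{thm:kostant} the class of $\xi$ has an open orbit in this quotient. Hence $\exp(z\xi)m\in Y_1^\circ$.

\textit{Step 2. Every component of $Y_1$ is obtained in this way.} Let $m\in Y_0$. By Theorem \ref{thm:vust}, after moving $m$ in its $L$-orbit we can find $M\subset I_\nu$ such that $\theta_m$ is trivial on $G'_M$ and maps $B_LG_M$ to the opposite parabolic subgroup with Levi factor $G_M$. Then $\theta_m$ preserves $T$, hence $m$ represents an element $w$ of the Weyl group of $L$. If $\Phi_L^+$ is the set of positive roots of $L$, these conditions give $-w\tau(\Phi_L^+)=-w_M(\Phi_L^+)$. Therefore $w=w_M$, and $M$ is compact because $-w_M\tau$ fixes its roots.

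Take $c=(1,\ldots,1)$ and write $m=n_ca$ with $a\in T$. We have $n_c^\top=n_c^{-1}$ and $n_c^2=(-1)^{h_M}$. Since both $\omega$ and $\theta_m$ fix $n_c$, the elements $m$ and $n_c$ commute. Thus
$$
a^\top=(-1)^\nu m\,n_c=(-1)^\nu n_c^2\,a=(-1)^{\nu-h_M}a.
$$
This means that $t=z^{\nu-h_M}a$ is $\sigma$-fixed. By construction $c\in\Xi(M,t)$, so $u_c*t$ is standard, and its Levi part has value $m$ at the origin.

\textit{Step 3. Two solutions $l,l'\in L(\cO)$ of \eqref{eq:Y} with the same class in $Y_1^\circ$ are in the same orbit of $B_L(\cO)$.} The ring $\cO$ is free of rank 2 over the henselian local ring $\cO^{\mathrm{ev}}$ of even germs. The Weil restrictions of $L$ and $B_L$ to $\cO^{\mathrm{ev}}$ are smooth. Equation \eqref{eq:Y} defines the fixed scheme of an involution of the former, which is thus a smooth $\cO^{\mathrm{ev}}$-scheme with special fiber $Y_1$. The orbit map $b\mapsto b*l$ to this scheme is a submersion on the special fibers, hence it is smooth along the special fiber. Hensel's lemma now gives $b\in B_L(\cO)$ with $b*l=l'$.

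A component of $Y_1$ contains at most one open orbit of $B_L(\cO/z^2)$. So the three steps and Remark \ref{rem:standard} prove i).

To prove ii), by Lemma \ref{lem:levi} we may assume that $g$ has a Levi part $l$. For $k\in L(\cO)$, the Levi part of $k*g$ is $k*l$. The set of $k\in L(\cO/z^2)$ with $k*l\in Y_1^\circ$ is open, nonempty and stable under left multiplication by $T(\cO/z^2)$. Hence it meets $L'(\cO/z^2)$ in a dense open subset. We can therefore take $k_n=\exp(z\zeta_n)k'_n$, with $\zeta_n\in\fl'$ tending to 0 and $k'_n\in L'$ tending to 1.
\end{proof}

\section{The leaves of an islice}

\subsection{From local deformations to global ones}

In this subsection $\Omega\subset\C$ is a finite union of disjoint closed discs. For a group $H$, we denote by $H(\Omega)$ the group of maps to $H$ which are holomorphic near $\Omega$.

\begin{lemma}\label{lem:cousin}
Let $u$ be a meromorphic map from a neighbourhood of $\Omega$ to $U$, without poles on $\partial\Omega$. There is a unique factorization $u=u'u''$ such that $u'\in U(\Omega)$ and $u''$ is rational, with all its poles in $\Omega$ and with $u''(\infty)=1$. The factors depend continuously on $u$, with respect to uniform convergence near $\partial\Omega$.
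\end{lemma}

\begin{proof}
For the additive group, $u''$ is the sum of the principal parts of $u$, and it is given outside $\Omega$ by a Cauchy integral. The general case follows by induction along a central series of $U$.
\end{proof}

\begin{corollary}\label{cor:fiber}
Let $t$ be a $\sigma$-fixed loop as in \eqref{eq:gauss}, where the $A_i$ are monic of degree $[\nu-\mu]_i$, and let $Z$ be the set of zeros of $z\prod_i A_i$. Taking the germs of $u$ gives a bijection between the points $u*t$ of $\Xo^\nu_\mu$ and the families of cosets $U(\cO_x)u_x\subset U(\cK_x)$, $x\in Z$, such that
$$
u_0*t\in\cG_\nu,\qquad u_x\,t\,\sigma(u_{-x})\in G(\cO_x)\quad\text{for }x\neq0.
$$
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cousin}, any family of cosets comes from a unique rational map $u$ with poles in $Z$ and $u(\infty)=1$. Then $u*t\in\cW_\mu$. The conditions say that $u*t$ is regular on $\C^*$ and that its germ at 0 is in $\cG_\nu$.
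\end{proof}

\begin{proposition}\label{prop:lifting}
Let $g\in X^\lambda_\mu$, and suppose that $\Omega=-\Omega$ contains $Z(g)$ in its interior. Let $g_n$ be $\sigma$-fixed meromorphic maps from a neighbourhood of $\Omega$ to $G$, holomorphic outside $0$, such that:
\begin{itemize}
\item[i)] $g_ng^{-1}$ takes values in $G'$, and tends to $1$ uniformly near $\partial\Omega$;
\item[ii)] the germ of $g_n$ at $0$ is in $\cG_{\nu'}$, for a dominant coweight $\nu'\leq\lambda$.
\end{itemize}
Then for large $n$ there are $b_n\in B(\Omega)$ such that $b_n*g_n$ is the restriction of a point of $\Xo^{\nu'}_\mu$, and these points converge to $g$.
\end{proposition}

\begin{proof}
Write $g=u*t$. For large $n$ the map $g_n$ takes values in $UTU^-$ near $\partial\Omega$. Hence it has a meromorphic Gauss decomposition $g_n=u_n*t_n$, whose factors converge to $u$ and $t$ near $\partial\Omega$. By the argument principle, the holomorphic function $\Delta_i^{\nu'}(g_n)$ has $[\nu'-\mu]_i$ zeros in $\Omega$. Let $A_{i,n}$ be the monic polynomial with these zeros, and set
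$$
\tilde t_n=t_0\,z^{\nu'}\prod_{i\in I}A_{i,n}^{-\alpha_i}\in T'_1[[z^{-1}]]\,t_\mu.
$$
This loop is $\sigma$-fixed, because $A_{\tau i,n}(z)=\pm A_{i,n}(-z)$. It tends to $t$ near $\partial\Omega$, because the zeros of $\Delta^\lambda_i(g_n)$ tend to those of $\Delta_i^\lambda(g)$.

The quotient $\tilde t_nt_n^{-1}$ takes values in $T'$, and its images under the $\varpi_i$ have neither zeros nor poles in $\Omega$. Thus it is a $\sigma$-fixed element of $T'(\Omega)$, which tends to 1 on $\Omega$ by the maximum principle. Its square root $a_n$ close to 1 is $\sigma$-fixed as well, hence
$$
a_n*g_n=(a_nu_na_n^{-1})*\tilde t_n.
$$
Factor $a_nu_na_n^{-1}=u'_nu''_n$ as in Lemma \ref{lem:cousin}, and let $b_n=(u'_n)^{-1}a_n$. Then $b_n*g_n=u''_n*\tilde t_n$. The right hand side is a rational element of $\cW_\mu$, regular on $\C\setminus\Omega$. The left hand side is regular on $\Omega\setminus\{0\}$, and its germ at 0 is in $\cG_{\nu'}$. So this is a point of $\Xo^{\nu'}_\mu$.

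Finally, $u''_n$ tends to $u$, so these points tend to $g$ uniformly on $\partial\Omega$. In a faithful representation the points of $X^\lambda_\mu$ are Laurent polynomials of bounded degree, hence the convergence also holds in $X^\lambda_\mu$.
\end{proof}

\subsection{Generic points and their monodromy}

\begin{definition}
A point $g\in\Xo^\nu_\mu$ is \textit{generic of type} $(\nu,M)$ if its germ at 0 is standard of type $(\nu,M)$ and all the nonzero roots of $\prod_iA_i$ are simple. The set of these points is denoted by $X(\nu,M)$.
\end{definition}

\begin{proposition}\label{prop:dense}
The sets $X(\nu,M)$ are disjoint and Zariski open in $\Xo^\nu_\mu$, and their union is dense.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:levi}, the points having a Levi part form the open set where $A_i(0)\neq0$ for all $i\notin I_\nu$. The projection $RLR^-\to L$ is given by regular functions divided by powers of the $\Delta_i$ with $i\notin I_\nu$. Hence the class of the Levi part modulo $z^2$ defines a morphism from this open set to $Y_1$. By Proposition \ref{prop:standard} i), the points which are standard of type $(\nu,M)$ at 0 form an open set. On it the order of $A_i$ at 0 is constant, equal to $[h_M]_i$, so $X(\nu,M)$ is open too. Disjointness follows from Remark \ref{rem:standard}.

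Let $g\in\Xo^\nu_\mu$. Applying Proposition \ref{prop:lifting} to the maps $k_n*g$ of Proposition \ref{prop:standard} ii), we see that $g$ is a limit of points which are standard at 0. So we may assume that $g$ itself is standard at 0.

Let $\Omega$ be a union of small discs $\Omega_x$ of the same radius, centered at the points of $Z(g)$, and choose one point $x$ in each pair of opposite nonzero points. The map $G'\times\Omega_x\to G/B^-$ sending $(k,z)$ to $kg(z)B^-$ is a submersion. By Sard's theorem there are $k\in G'$ arbitrarily close to 1 such that $z\mapsto kg(z)B^-$ is transversal to all $B$-orbits. For these $k$, the function $\prod_i\Delta_i(kg)$ has only simple zeros in $\Omega_x$. Replace $g$ with $kg$ on $\Omega_x$ and with $gk^\top$ on $\Omega_{-x}$, and leave it unchanged on $\Omega_0$. Proposition \ref{prop:lifting} then produces generic points converging to $g$.
\end{proof}

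\begin{definition}
A \textit{leaf type} is a pair $(\nu,M)$, where $\nu$ is dominant and $M\subset I_\nu$ is compact, such that
$$
\gamma(\nu,M)=\nu-h_M-\mu\in(1+\tau)Q^+.
$$
\end{definition}

By Proposition \ref{prop:dense}, every leaf meets exactly one of the sets $X(\nu,M)$. We then say that it has type $(\nu,M)$.

\begin{theorem}\label{thm:leaves}
Leaves of type $(\nu,M)$ exist if and only if $(\nu,M)$ is a leaf type. In this case, setting $\gamma=\gamma(\nu,M)$, there are exactly $2^{q(M,\gamma)}$ of them, and they have dimension $\height(\gamma)$.
\end{theorem}

\begin{proof}
Since leaves are irreducible, those of type $(\nu,M)$ correspond bijectively to the connected components of $X(\nu,M)$.

For a point of $X(\nu,M)$ we have $A_i=z^{[h_M]_i}P_i$. Here $P_i$ is monic of degree $[\gamma]_i$, we have $P_{\tau i}(z)=\pm P_i(-z)$, and $z\prod_iP_i$ has simple roots. Let $\cP$ be the set of all such families $P=(P_i)$. If $i\in I^\tau$, then $P_i$ must be even, as $P_i(0)\neq0$. Thus $\cP$ is nonempty if and only if $\gamma\in(1+\tau)Q^+$, which we now assume. In this case $\cP$ is a dense Zariski open subset of an affine space of dimension $\height(\gamma)/2$.

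Fix $P\in\cP$, and let $t=z^{\nu-h_M}a$ with $a=t_0\prod_iP_i^{-\alpha_i}$. We describe the points of $X(\nu,M)$ above $P$ by means of Corollary \ref{cor:fiber}. The possible cosets at the origin are the $U(\cO)u_c$ with $c\in\Xi(M,t)$.

Let $x$ be a root of $P_i$, and complete $\alpha_i$ to an $\mathfrak{sl}_2$-triple with root vectors $e_i$, $f_i$. The conditions at $x$ and at $-x$ are exchanged by $\sigma$, so it is enough to consider the first. Since $\Delta_j(t)$ is a unit at $x$ for $j\neq i$, this condition forces $u_xt\sigma(u_{-x})$ to be an $\cO_x$-point of $R\,G_{\{i\}}R^-$. Hence we can choose the representatives so that $u_x=\exp(ye_i)$ and $\sigma(u_{-x})=\exp(y'f_i)$, with $y,y'\in\cK_x$. In $\mathrm{SL}_2$ we have
$$
\begin{pmatrix}1&y\\0&1\end{pmatrix}
\begin{pmatrix}A^{-1}&0\\0&A\end{pmatrix}
\begin{pmatrix}1&0\\y'&1\end{pmatrix}
=\begin{pmatrix}A^{-1}+yy'A&yA\\y'A&A\end{pmatrix}.
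$$
As $t\in(z-x)^{-\alpha_i}T(\cO_x)$, it follows that the condition holds if and only if $y$ and $y'$ have simple poles whose residues $p$, $p'$ satisfy
$$
pp'=-\big((z-x)^2\alpha_i(t)\big)\big|_{z=x}.
$$
The right hand side is nonzero. So each pair of opposite roots contributes one free parameter $p\in\C^*$.

Let $\wt\cP$ be the set of the pairs $(P,c)$ with $P\in\cP$ and $c\in\Xi(M,t)$. By Lemma \ref{lem:cousin}, the parameters $c$ and $p$ depend continuously on the point of $X(\nu,M)$, and the point depends continuously on $P$ and on these parameters. Therefore $X(\nu,M)$ is a fiber bundle over $\wt\cP$ with fiber $(\C^*)^{\height(\gamma)/2}$.

It remains to count the components of $\wt\cP$. Equations \eqref{eq:squares} read
$$
c_\beta^2=\beta(t_0)\prod_{j\in I}P_j(0)^{-\langle\alpha_j,\beta\rangle},
$$
and they define a principal $\{\pm1\}^{S_M}$-bundle over $\cP$. The character $\chi_c$ in the proof of Lemma \ref{lem:signs} is locally constant on it. Thus $\wt\cP$ is open and closed in this bundle, and it is a principal $\Gamma_M$-bundle over $\cP$. This already gives the dimension.

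Consider a loop in $\cP$, and let $w_j$ be the winding number of $P_j(0)$ along it. Its monodromy multiplies $c_\beta$ by $(-1)^{\sum_jw_j\langle\alpha_j,\beta\rangle}$. If $j\neq\tau j$, the contributions of $j$ and $\tau j$ are equal and cancel. If $[\gamma]_j=0$, then $w_j=0$. The remaining vertices form the set $J=\{j\in I^\tau\mid[\gamma]_j\geq2\}$. The functions $P_j(0)$ with $j\in J$ are distinct coordinates of the affine space containing $\cP$, hence their winding numbers are arbitrary. So the monodromy group has order $2^{r_M(J)}$. The number of components of $\wt\cP$ is its index in $\Gamma_M$, which is $2^{q(M,\gamma)}$ by \eqref{eq:q}.
\end{proof}

The coefficients of the polynomials $A_i$ are known to Poisson commute on the slice (see \cite{KWWY}, \cite{BFN}). They span a $\sigma$-stable space, and the bracket on the fixed locus is computed, up to a constant factor, on $\sigma$-invariant extensions. Hence they commute on the islice as well. We have just seen that they map a dense open subset of a leaf onto $\cP$, whose dimension is half that of the leaf. This proves the following.

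\begin{corollary}\label{cor:integrable}
On every leaf $\cL$, the coefficients of the $A_i$ generate a Poisson commutative algebra of transcendence degree $\frac12\dim\cL$.
\end{corollary}

\section{The irreducible components of an islice}

The variety $X^\lambda_\mu$ is the union of the finitely many leaves of type $(\nu,M)$ with $\nu\leq\lambda$. We have to decide which of them are dense in an irreducible component.

\begin{definition}
A leaf type $(\nu,M)$ is \textit{maximal} if $\lambda-\nu=\alpha_D$ for some $D\subset I^\tau\setminus M$.
\end{definition}

\begin{remark}\label{rem:adjacent}
Let $(\nu,M)$ be a leaf type with $\nu\leq\lambda$, and suppose that the support $D$ of $\lambda-\nu$ does not meet $M$. For $i\in M$ we have $0\leq\lambda_i=\langle\lambda-\nu,\alpha_i\rangle\leq0$. Hence $M\subset I_\lambda$, and no vertex of $D$ is adjacent to $M$.
\end{remark}

Let $C\subset I$ be admissible, as defined in the introduction. Set $E_C=\odd(\lambda-\mu-h_C)$, and let $N_C$ be the set of the isolated vertices of $E_C$ which lie in $I_\lambda$.

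\begin{lemma}\label{lem:maximal}
The map
$$
C\longmapsto(\nu,M)=\big(\lambda-\alpha_{E_C\setminus N_C},\;C\cup N_C\big)
$$
is a bijection from the admissible subsets to the maximal leaf types. Moreover $\gamma(\nu,M)=\lambda-\mu-h_C-\alpha_{E_C}$, and its height is $d(\lambda-\mu)-d(h_C)$.
\end{lemma}

\begin{proof}
Let $C$ be admissible and set $D=E_C\setminus N_C$. The elements of $N_C$ are $\tau$-fixed isolated vertices of $M$, so $M$ is compact and $h_M=h_C+\alpha_{N_C}$. This gives the formula for $\gamma=\gamma(\nu,M)$, which lies in $(1+\tau)Q^+$ by the definition of $E_C$. Its height is $d(\lambda-\mu-h_C)$. This equals $d(\lambda-\mu)-d(h_C)$, because $E_C$ does not meet the support of $h_C$.

No vertex of $D$ lies in $M$ or is adjacent to it, hence $\nu_i=\lambda_i=0$ for $i\in M$. If $i\notin D$, then $\nu_i\geq\lambda_i\geq0$. If $i\in D$, then either $\lambda_i>0$ or $i$ has a neighbour in $D$, so $\nu_i\geq-1$. But in this case $\nu_i=\langle\mu+\gamma,\alpha_i\rangle$ is even. Thus $\nu$ is dominant, and $(\nu,M)$ is a maximal leaf type. We recover $C$ by removing the isolated vertices of $M$.

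Conversely, let $(\nu,M)$ be a maximal leaf type, with $\lambda-\nu=\alpha_D$. Let $N$ be the set of isolated vertices of $M$ and let $C=M\setminus N$. Then
$$
\lambda-\mu-h_C=\gamma(\nu,M)+\alpha_D+\alpha_N,
$$
so that $\odd(\lambda-\mu-h_C)=D\cup N$. By Remark \ref{rem:adjacent}, the set $C$ is admissible and $N\subset N_C$. A vertex $i\in D\cap N_C$ would have $\nu_i=-2$, hence $N=N_C$.
\end{proof}

Taking $C=\varnothing$ and applying Theorem \ref{thm:leaves}, we get an existence statement which we will use for a Levi subgroup.

\begin{corollary}\label{cor:existence}
The islice $X^\lambda_\mu$ contains a leaf of dimension $d(\lambda-\mu)$.
\end{corollary}

\begin{proposition}\label{prop:nonmaximal}
Let $\cL\subset X^\lambda_\mu$ be a leaf whose type $(\nu,M)$ is not maximal. Then $\ol\cL$ is not an irreducible component of $X^\lambda_\mu$.
\end{proposition}

\begin{proof}
It is enough to show that every generic point $g\in\cL$ is a limit of points of $X^\lambda_\mu\setminus\Xo^\nu_\mu$. We will deform $g$ on a small disc around the origin, so that its germ moves into $\cG_{\nu'}$ with $\nu<\nu'\leq\lambda$. Leaving $g$ unchanged near the other points of $Z(g)$, the claim will follow from Proposition \ref{prop:lifting}.

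Set $\kappa=\nu-h_M$ and $\delta=\lambda-\nu$, and let $D$ be the support of $\delta$. The germ of $g$ is in $U(\cO)*(u_c*t)$, with $t=z^\kappa a$ and $c\in\Xi(M,t)$. Put $m=n_ca(0)$.

\textit{Case 1}. Suppose that there is $i\in D\cap M$. By Lemma \ref{lem:formula} we have $u_c*t=\exp(\xi)\,z^\nu m$ with $\xi\in z\fg_M(\cO)$. Both this loop and $z^\nu m$ are $\sigma$-fixed, hence $\xi(z)=-\theta_m\xi(-z)$ and $u_c*t=\exp(\xi/2)*(z^\nu m)$. Therefore $g=k*(z^\nu m)$ for some $k\in G(\cO)$. For $s\in\C^*$, define
$$
g_s=k*\big(\exp(sz^{-1}e_i)\,z^\nu m\big),
$$
where $e_i\in\fg_{\alpha_i}$ is nonzero. This is $\sigma$-fixed because $\theta_m(e_i)=e_i$, and it tends to $g$ as $s\to0$. By \eqref{eq:sl2}, applied to the single root $\alpha_i$, it lies in $G(\cO)z^{\nu+\alpha_i}G(\cO)$.

Let $F$ be the connected component of $I_\nu$ containing $i$, and let $\vartheta$ be its highest root. Then $\nu+\alpha_i$ is conjugate to $\nu'=\nu+\vartheta$ under the Weyl group. The coweight $\nu'$ is dominant, since a vertex $j\notin F$ adjacent to $F$ has $\nu_j\geq1$ and $\langle\vartheta,\alpha_j\rangle\geq-1$. The element $\delta_F=\sum_{j\in F}[\delta]_j\alpha_j$ is nonzero, and for $j\in F$ we have
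$$
\langle\delta_F,\alpha_j\rangle\geq\langle\delta,\alpha_j\rangle=\lambda_j\geq0.
$$
As $\vartheta$ is the smallest nonzero dominant element of $Q_F$, we get $\vartheta\leq\delta_F$, whence $\nu'\leq\lambda$.

\textit{Case 2}. Suppose that $D\cap M=\varnothing$. Then $d(\delta)>0$, because $(\nu,M)$ is not maximal. By Remark \ref{rem:adjacent} the groups $G'_D$ and $G'_M$ commute, and both $\kappa$ and $\kappa+\delta=\lambda-h_M$ are dominant for $G_D$.

The loop $t_\kappa=z^\kappa a(0)$ is $\sigma$-fixed, and $t=a'*t_\kappa$, where $a'\in T(\cO)$ is the square root of $a/a(0)$ with $a'(0)=1$. Hence $g=b*(u_c*t_\kappa)$ for some $b\in B(\cO)$.

Apply Corollary \ref{cor:existence} to the group $G_D$, with base point $t_\kappa$ and dominant coweight $\kappa+\delta$. We obtain a leaf of positive dimension. By Theorem \ref{thm:leaves}, it lies in the stratum of a coweight $\kappa+\delta'$ which is dominant for $G_D$, with $0<\delta'\leq\delta$. Let $y$ be one of its points, and set
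$$
y_s(z)=s^\kappa\,y(s^{-2}z)\,s^\kappa,\qquad g_s=b*(u_c*y_s).
$$
The loop $y_s$ is $\sigma$-fixed and lies in the same stratum as $y$. Since $\kappa$ is dominant for $G_D$, the Gauss decomposition of $y$ shows that $y_s$ tends to $t_\kappa$ as $s\to0$. Thus $g_s$ tends to $g$.

As $y_s\in G'_D(\cK)t_\kappa$, we can write $y_s=k_1z^{\delta'}t_\kappa k_2$ with $k_1,k_2\in G'_D(\cO)$. Then
$$
u_c*y_s=k_1\,z^{\delta'}\,(u_c*t_\kappa)\,k_2\in G(\cO)\,z^{\nu+\delta'}\,G(\cO)
$$
by Lemma \ref{lem:formula}. The coweight $\nu'=\nu+\delta'$ satisfies $\nu<\nu'\leq\lambda$. It is dominant, since $\nu'_j=(\kappa+\delta')_j$ for $j\in D$ and $\nu'_j\geq\lambda_j$ for $j\notin D$.
\end{proof}

The converse relies on the fact that an involution close to the identity is the identity.

\begin{proposition}\label{prop:maximal}
Let $\cL$ be a leaf of maximal type $(\nu,M)$. Then $\ol\cL$ is an irreducible component of $X^\lambda_\mu$.
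\end{proposition}

\begin{proof}
Write $\lambda-\nu=\alpha_D$. Suppose that $\cL\subset\ol{\cL'}$, where $\cL'\subset X^\lambda_\mu$ is a leaf of type $(\nu',M')$; thus $\nu\leq\nu'\leq\lambda$. Set $\kappa=\nu-h_M$ and $\kappa'=\nu'-h_{M'}$. By the dimension formula of Theorem \ref{thm:leaves}, it suffices to prove that $\kappa=\kappa'$.

At the generic points of $\cL$ the polynomial $\Delta^\lambda_i$ has order $[\lambda-\kappa]_i$ at the origin, and similarly for $\cL'$. By semicontinuity we get $\kappa\leq\kappa'$. Hence
$$
h_{M'}\leq\lambda-\kappa'\leq\lambda-\kappa=\alpha_D+h_M.
$$
Therefore $M'=M_1\sqcup M_2$ with $M_1\subset M$ and $M_2\subset D$. By Remark \ref{rem:adjacent}, both $M_1$ and $M_2$ are unions of connected components of $M'$.

We claim that $M_1=M$. Set $\varpi=\sum_{i\in M}\varpi_i$, and let $V$ be the simple $G$-module of lowest weight $-\varpi$. Let $V_M\subset V$ be the sum of the weight spaces with weights in $-\varpi+Q_M$, and let $\pr\colon V\to V_M$ be the $T$-equivariant projection. Then $V_M$ is a simple $G_M$-module, and the adjoint group of $G_M$ embeds as a closed subgroup in $\mathrm{PGL}(V_M)$. Consider the morphism
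$$
\phi\colon X^\lambda_\mu\longrightarrow\End(V_M),\qquad\phi(g)=\big(z^{\langle\lambda,\varpi\rangle}\pr\circ\,g|_{V_M}\big)\big|_{z=0}.
$$
If $g=u*t$, then $\pr\circ\,g|_{V_M}$ is the action of $\pi(u)*t$, where $\pi\colon U\to U\cap G_M$ is the projection.

Let $g'\in\cL'$ be generic, with germ in $U(\cO)*(u_{c'}*t')$. We have $\pi(u_{c'})=u_{c_1}$, where $c_1$ is the restriction of $c'$ to $S_{M_1}$. The coweight $\kappa'+h_{M_1}=\nu'-h_{M_2}$ lies in $\lambda+Q_D$. Hence it is central in $G_M$, and it has the same pairing with $\varpi$ as $\lambda$. Applying Lemma \ref{lem:formula} to $M_1$, we see that $\phi(g')$ is the action of an element
$$
m'\in G_M\cap Bw_{M_1}B^-
$$
such that $m'^\top m'^{-1}$ is central in $G_M$. In particular $\theta_{m'}^2=1$ on $\fg'_M$. In the same way, if $g\in\cL$ is generic, then $\phi(g)$ is the action of an element $m\in G_M\cap Bw_MB^-$, and in this case $\theta_m=1$ on $\fg'_M$.

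Now let $g'$ tend to $g$. By the continuity of $\phi$, the image of $m'$ in the adjoint group of $G_M$ tends to that of $m$. So $\theta_{m'}$ tends to the identity of $\fg'_M$. Having square 1, it is eventually equal to the identity. Then $m'm^{-1}$ is central in $G_M$, so that $w_{M_1}=w_M$, and the claim is proved.

It follows that $h_{M'}\geq h_M$, hence
$$
0\leq\kappa'-\kappa\leq\nu'-\nu\leq\alpha_D.
$$
On the other hand $\kappa'-\kappa=\gamma(\nu',M')-\gamma(\nu,M)$ has even coefficients on $D\subset I^\tau$. Therefore $\kappa'=\kappa$.
\end{proof}

\begin{theorem}\label{thm:components}
The irreducible components of $X^\lambda_\mu$ are the closures of the leaves of maximal type. Each admissible subset $C\subset I$ gives exactly
$$
2^{\,q(C\cup N_C,\;\lambda-\mu-h_C)}
$$
components, all of dimension $d(\lambda-\mu)-d(h_C)$, and every component comes from a unique $C$.
\end{theorem}

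\begin{proof}
The first assertion is Propositions \ref{prop:nonmaximal} and \ref{prop:maximal}. The rest follows from Lemma \ref{lem:maximal} and Theorem \ref{thm:leaves}, since $q(M,\eta)$ does not change when $\eta$ is replaced with $\eta-\alpha_{\odd(\eta)}$.
\end{proof}

\begin{corollary}\label{cor:irreducible}
The islice $X^\lambda_\mu$ has dimension $d(\lambda-\mu)$, and it is equidimensional if and only if $\varnothing$ is the only admissible subset. It has $2^{|N_\varnothing|-r}$ components of maximal dimension, where $r$ is the rank modulo $2$ of the adjacency matrix between $N_\varnothing$ and $\{j\in I^\tau\mid[\lambda-\mu]_j\geq2\}$.
\end{corollary}

\begin{proof}
If $C$ is admissible and nonempty, Table \ref{tab:compact} shows that either $\tau$ moves a vertex of $C$ or $h_C$ has a coefficient greater than 1. Thus $d(h_C)>0$. For $C=\varnothing$ we have $M=N_\varnothing$, the cascade $S_M$ consists of the simple roots of $M$, and $r_M(M)=0$.
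\end{proof}

The equality $r=|N_\varnothing|$ is the condition on the subsets $N'$ in Theorem \ref{main1} iii), so that theorem is now proved.

\begin{remark}
We conclude with three examples, all with $\tau=1$.
\begin{itemize}
\item[i)] In type $A$ no nonempty subset is admissible, hence all islices are equidimensional. In type $A_3$, take $\mu=0$ and $\lambda=\alpha_1+2\alpha_2+\alpha_3$. Then $N_\varnothing=\{1,3\}$ and $r=1$, so there are two components of dimension 2. They correspond to the two very even nilpotent orbits of $\mathfrak{so}_4$.

\item[ii)] In type $D_8$, take $\mu=0$ and let $\lambda$ be the fourth fundamental coweight, whose coefficients are $(1,2,3,4,4,4,2,2)$. The admissible subsets are $\varnothing$ and the subdiagram of type $D_4$, and $N_C=\{1,3\}$ for both. We find one component of dimension 20 and four of dimension 12. This can be checked directly. By \cite{AH}, the slice is identified with the variety of square-zero elements of rank at most 4 in $\mathfrak{so}_{16}$, so the islice is its intersection with $\mathfrak{so}_8\oplus\mathfrak{so}_8$. The components are the product of the two minimal orbit closures, and the two very even orbit closures of rank 4 in each summand.

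\item[iii)] In type $E_8$, take $\mu=0$ and let $\lambda$ be twice the highest coroot. The admissible subsets are again $\varnothing$ and the subdiagram of type $D_4$. The islice has exactly two components, of dimensions 58 and 50.
\end{itemize}
\end{remark}

\end{document}
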